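# A necessary and sufficient condition for comparing two-point functions of ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two ferromagnets with the same pair interaction and different even single-spin measures. We prove that their magnetizations and two-point functions are ordered, for all graphs, couplings and nonnegative fields, if and only if the second moments of a single spin in a field are ordered. It follows that $T_c(\mu)\ge \big(\int s^2d\mu\big)\,T_c(\text{Ising})$ for every even measure $\mu$ with super-Gaussian decay. Madrid, Simon and Wells obtained this bound only for "canonical" measures, a class that excludes spin 1. We improve the bound further for nearest-neighbour models, prove that two-point functions and critical temperatures of spin-$S$ models are monotone in $S$, and show that Wells domination is not transitive.

## 1. Introduction

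### Setting

Let $\mathcal M$ be the set of even probability measures $\mu\neq\delta_0$ on $\mathbb R$ with $\int e^{cs^2}d\mu<\infty$ for all $c$. It contains all nontrivial even probability measures of compact support. Write
$$m_2(\mu)=\int s^2\,d\mu,\qquad b_t=\tfrac12(\delta_t+\delta_{-t}),$$
so that $b_1$ is the usual Ising spin.

Take a finite set $\Lambda$, couplings $J_{ij}\ge0$ on pairs of distinct sites, fields $h_i\ge0$, and a priori measures $\boldsymbol\mu=(\mu_i)\in\mathcal M^\Lambda$. Let $\langle\cdot\rangle_{\boldsymbol\mu}=\langle\cdot\rangle_{\boldsymbol\mu;J,h}$ be expectation in the probability measure proportional to
$$\exp\Big(\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big)\prod_i d\mu_i(\sigma_i).$$
We write $\langle\cdot\rangle_\mu$ when all $\mu_i$ equal $\mu$.

For a summable, translation-invariant ferromagnetic pair interaction $J$ on $\mathbb Z^d$, put
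$$G_{\mu,T}(x)=\sup_\Lambda\,\langle\sigma_0\sigma_x\rangle_{\mu;J/T,0},\qquad T_c(\mu)=\inf\{T>0:\ G_{\mu,T}(x)\to0\text{ as }|x|\to\infty\}.$$
By Griffiths' inequalities [Gi], $G_{\mu,T}$ is the infinite-volume two-point function with free boundary conditions, and it is nonincreasing in $T$. Multiplying the spins by $t$ multiplies $T_c$ by $t^2$.

The spin-$S$ measure $\rho_S$, for $S=\frac12,1,\frac32,\dots$, is uniform on $\{-1,-1+\frac1S,\dots,1\}$. It has $m_2(\rho_S)=\frac{S+1}{3S}$.

### Previous results

Griffiths [Gr] proved $T_c(\rho_S)\ge\frac14T_c(b_1)$. Sufficient conditions for comparing general measures were found by van Beijeren and Sylvester [vBS] and by Wells [We]; see also [BLP].

Say that $\mu$ *Wells dominates* $\nu$, written $\nu\triangleleft\mu$, if
$$I_{n,m}(\mu,\nu):=\iint(s+t)^n(s-t)^m\,d\mu(s)\,d\nu(t)\ge0\qquad\text{for all integers }n,m\ge0 .$$
Wells showed that this implies *Ising domination*: every correlation of every ferromagnet, with many-body couplings allowed, is at least as large for $\mu$ as for $\nu$. For compactly supported $\mu$ he also proved [MSW, Theorem 3.1]
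$$b_t\triangleleft\mu\iff\int(s^2-t^2)^n\,d\mu(s)\ge0\ \text{ for all odd }n. \tag{1}$$
The largest such $t$, called $T_-(\mu)$, satisfies $0<T_-(\mu)^2\le m_2(\mu)$. It gives the bound
$$T_c(\mu)\ge T_-(\mu)^2\,T_c(b_1). \tag{2}$$

Madrid, Simon and Wells [MSW] call $\mu$ *canonical* if $T_-(\mu)^2=m_2(\mu)$. Their main new results are that $\rho_S$ is canonical for $S\ne1$, and that so is the law of one coordinate of a uniform point on a sphere.

Many measures are not canonical. The Blume–Capel measure $\lambda b_1+(1-\lambda)\delta_0$, $0<\lambda<1$, has $m_2=\lambda$ but $T_-^2=\min(\lambda,\frac12)$. In particular, for spin 1 the bound of [MSW] is $T_c(\rho_1)\ge\frac12T_c(b_1)$.

To my knowledge (2) is the best general comparison available. It is the bound given in Simon's later account [Si2], and the recent papers [DG, DEG] also work with Wells' inequality. For comparisons between two arbitrary values of $S$, Dyson, Lieb and Simon proved monotonicity of partition functions [Si1, §II.9]. The lack of analogous inequalities for correlations is the question that motivates [MSW].

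### New results

For $\mu\in\mathcal M$ define
$$\phi_\mu(h)=\int e^{hs}\,d\mu(s),\qquad R_\mu(h)=\frac{\phi_\mu''(h)}{\phi_\mu(h)}.$$
Thus $R_\mu(h)$ is the second moment of a single spin in the field $h$. Write
$$\nu\preceq\mu\quad\text{if}\quad R_\nu(h)\le R_\mu(h)\ \text{ for all }h\ge0 .$$

**Theorem 1 (comparison criterion).** *If $\nu_i\preceq\mu_i$ for every $i\in\Lambda$, then for all $J\ge0$, $h\ge0$ and all $x,y\in\Lambda$, not necessarily distinct,*
$$\langle\sigma_x\rangle_{\boldsymbol\nu}\le\langle\sigma_x\rangle_{\boldsymbol\mu},\qquad \langle\sigma_x\sigma_y\rangle_{\boldsymbol\nu}\le\langle\sigma_x\sigma_y\rangle_{\boldsymbol\mu}. \tag{3}$$
*Conversely, if (3) holds in every system with $\nu_i\equiv\nu$ and $\mu_i\equiv\mu$, then $\nu\preceq\mu$. In particular, $\nu\preceq\mu$ implies $T_c(\nu)\le T_c(\mu)$.*

This criterion removes the hypothesis "canonical" altogether.

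**Theorem 2 (the variance bound).** *Let $\mu\in\mathcal M$ and $m_2=m_2(\mu)$.*

*(a) One has $b_t\preceq\mu$ if and only if $t^2\le m_2$. Hence, among all measures of a given variance, the two-valued one has the smallest magnetizations and two-point functions. For every ferromagnetic pair interaction,*
$$T_c(\mu)\ge m_2\,T_c(b_1). \tag{4}$$

*(b) For the nearest-neighbour interaction of strength 1 on $\mathbb Z^d$, $d\ge2$,*
$$\int\cosh\Big(\frac{2\sqrt{m_2}\,s}{T_c(\mu)}\Big)\,d\mu(s)\le\cosh\frac{2}{T_c(b_1)}. \tag{5}$$
*For this interaction (4) is strict unless $\mu=b_{\sqrt{m_2}}$.*

For the Blume–Capel measure, (4) replaces $\min(\lambda,\frac12)$ by $\lambda$, a gain that approaches a factor 2 as $\lambda\uparrow1$. For spin 1 it gives
$$T_c(\rho_1)\ge\tfrac23\,T_c(b_1).$$
The constant $\frac23$ is the best one valid for all interactions, by the high-dimensional mean-field argument of [MSW, §4].

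Part (b) improves the bounds of [MSW] even for canonical measures. For spin 1 on $\mathbb Z^2$, Onsager's value $\cosh(2/T_c(b_1))=\sqrt2$ turns (5) into
$$T_c(\rho_1)\ge\frac{2\sqrt{2/3}}{\operatorname{arcosh}\big((3\sqrt2-1)/2\big)}>1.534,$$
whereas (2) gives $1.134\ldots$

The criterion also compares pairs of measures neither of which is two-valued. Let $\rho_\infty$ be uniform on $[-1,1]$. Let $\hat\rho_S$ be $\rho_S$ with spins multiplied by $\sqrt{S/(S+1)}$, so that its variance is $\frac13$. Let $\omega_D$ be the law of $\sqrt D\,x_1$ for $x$ uniform on the unit sphere of $\mathbb R^D$.

**Theorem 3 (monotonicity in $S$ and $D$).**

*(a) If $S<S'$, then*
$$\hat\rho_S\preceq\hat\rho_{S'}\preceq\rho_\infty\preceq\rho_{S'}\preceq\rho_S .$$
*Hence, for every ferromagnetic pair interaction, $T_c(\rho_S)$ is nonincreasing in $S$, $\frac S{S+1}T_c(\rho_S)$ is nondecreasing in $S$, and*
$$T_c(\rho_\infty)\le T_c(\rho_S)\le\Big(1+\frac1S\Big)T_c(\rho_\infty).$$

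*(b) If $1\le D<D'$, then $\omega_D\preceq\omega_{D'}$. Hence $T_c(\omega_D)$ is nondecreasing in $D$.*

Part (a) is the two-point analogue of the Dyson–Lieb–Simon inequalities. The temperature bounds of [MSW] are the comparisons with the first member of each family, $S=\frac12$ or $D=1$.

Finally, we answer Question 1 of [MSW].

**Proposition 4.** *Wells domination is not transitive, even among finitely supported even measures on $\mathbb R$.*

**Scope.** Theorems 1–3 concern one- and two-point functions for pair interactions, which is the setting of the temperature bounds in [MSW]. Theorem 1 does not extend to fourth moments (Section 6). I do not know whether every $\mu$ Ising dominates $b_{\sqrt{m_2(\mu)}}$ in the stronger sense that includes higher correlations and many-body couplings.

**Method.** We change the measure at one site at a time. On the other sites we use Ginibre's duplicate variables [Gi] and the Fortuin–Kasteleyn clusters of their signs [ES]. This joint representation is developed by van Engelenburg, Heeney and Lis [EHL] under the name *double cluster swapping*; we derive the part we need. The new step is formula (9). It expresses the change in a two-point function as an integral of the explicit kernel $\phi_\mu''(a)\phi_\nu(b)-\phi_\mu(a)\phi_\nu''(b)$ against a positive symmetric measure.

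## 2. Two facts about a single spin

We use Chebyshev's inequality in this form: two nondecreasing functions of $|s|$ have nonnegative covariance under any probability measure.

**Lemma 5.** *The function $R_\mu$ is even, and it is nondecreasing on $[0,\infty)$.*

*Proof.* Since $\mu$ is even, $R_\mu(h)$ is the mean of $s^2$ under the probability measure $\cosh(hs)\,d\mu(s)/\phi_\mu(h)$. So $R_\mu$ is even, and $R_\mu'(h)$ is the covariance of $s^2$ and $s\tanh(hs)$ under that measure. For $h\ge0$ both are nondecreasing in $|s|$. ∎

For $\mu,\nu\in\mathcal M$ put $f=\phi_\mu$, $g=\phi_\nu$ and
$$k(a,b)=f''(a)g(b)-f(a)g''(b). \tag{6}$$

**Lemma 6.** *If $\nu\preceq\mu$, then $k(a,b)+k(b,a)\ge0$ for all real $a,b$.*

*Proof.* The function $w=f/g$ is positive and even. The function $g^2w'=f'g-fg'$ vanishes at $0$ and has derivative $fg\,(R_\mu-R_\nu)\ge0$. So $w$ is nondecreasing on $[0,\infty)$. Using $R_\mu\ge R_\nu$,
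$$\begin{aligned}\frac{k(a,b)+k(b,a)}{g(a)g(b)}&=w(a)\big(R_\mu(a)-R_\nu(b)\big)+w(b)\big(R_\mu(b)-R_\nu(a)\big)\\&\ge\big(w(a)-w(b)\big)\big(R_\nu(a)-R_\nu(b)\big).\end{aligned}$$
The last product is nonnegative, because $w$ and $R_\nu$ are both nondecreasing functions of the absolute value. ∎

## 3. Changing the measure at one site

**Proposition 7.** *Consider two zero-field systems on $\Lambda$ that differ only in the a priori measure at one site $o$, where the first has $\mu$ and the second has $\nu$. Let $x,y\ne o$. Then $\langle\sigma_x\sigma_y\rangle$ is at least as large in the first system as in the second, in each of the following cases.*

*(i) $\nu\preceq\mu$.*

*(ii) There is $K>0$ such that every site $j$ with $J_{oj}\ne0$ has $J_{oj}=K$ and a priori measure $b_1$, and $\nu=b_\tau$ with $\cosh(2K\tau)=\phi_\mu(2K)$.*

*Proof.* Let $f,g,k$ be as in (6).

**Step 1: duplication.** Let $\sigma,\sigma'$ be independent samples of the system on $W=\Lambda\setminus\{o\}$ obtained by deleting $o$. This system is the same for both models. Put
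$$X=\sum_{j\in W}J_{oj}\sigma_j,\qquad X'=\sum_{j\in W}J_{oj}\sigma'_j .$$
Integrating out the spin at $o$ shows that the two correlations equal
$$\frac{\mathbb E[\sigma_x\sigma_yf(X)]}{\mathbb E f(X)}\qquad\text{and}\qquad\frac{\mathbb E[\sigma_x'\sigma_y'g(X')]}{\mathbb E g(X')}.$$
We must therefore prove that
$$\Delta:=\mathbb E\big[(\sigma_x\sigma_y-\sigma_x'\sigma_y')f(X)g(X')\big]\ge0 .$$

Define
$$p_j=\frac{\sigma_j+\sigma'_j}2,\qquad q_j=\frac{\sigma_j-\sigma_j'}2,\qquad u=\sum_jJ_{oj}p_j,\qquad v=\sum_jJ_{oj}q_j,$$
and let $\Phi(\alpha,\beta)=f(\alpha+\beta)g(\alpha-\beta)$. Since $X=u+v$ and $X'=u-v$,
$$\Delta=2\,\mathbb E[p_xq_y\Phi(u,v)]+2\,\mathbb E[p_yq_x\Phi(u,v)]. \tag{7}$$
We show that the first term is nonnegative. The same argument with $x$ and $y$ exchanged handles the second. Direct differentiation gives
$$\partial_\alpha\partial_\beta\Phi(\alpha,\beta)=k(\alpha+\beta,\alpha-\beta). \tag{8}$$

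**Step 2: clusters.** Under $\mu_j\otimes\mu_j$, the law of $(p_j,q_j)$ is invariant under $q_j\mapsto-q_j$, which exchanges the two copies. It is also invariant under $p_j\mapsto-p_j$, which is the map $(\sigma_j,\sigma_j')\mapsto(-\sigma_j',-\sigma_j)$. Under the a priori product measure we may therefore write
$$p_j=P_j\xi_j,\qquad q_j=Q_j\eta_j,$$
where $P_j,Q_j\ge0$, and the $\xi_j,\eta_j$ are independent uniform signs, independent of $(P,Q)$.

The Gibbs weight of the two copies is
$$\exp\Big(2\sum_{\{i,j\}\subset W}J_{ij}\big(P_iP_j\,\xi_i\xi_j+Q_iQ_j\,\eta_i\eta_j\big)\Big).$$
Thus, under $\mathbb E$ and given $(P,Q)$, the configurations $\xi$ and $\eta$ are independent zero-field Ising ferromagnets.

For $L\ge0$ we have
$$e^{L\xi_i\xi_j}=e^{-L}\big(1+(e^{2L}-1)\mathbf 1_{\xi_i=\xi_j}\big).$$
Expanding the product of these factors shows that a zero-field Ising ferromagnet can be sampled in two stages. First choose a random partition of $W$ into clusters. Then give the clusters independent uniform signs. Given $(P,Q)$, do this independently for $\xi$ and for $\eta$. Let $\mathcal G$ be the $\sigma$-field generated by $P$, $Q$ and the two partitions.

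**Step 3: an integral over a rectangle.** Let $C$ be the $\xi$-cluster of $x$, and let $C'$ be the $\eta$-cluster of $y$. Put
$$A=\sum_{j\in C}J_{oj}P_j\ge0,\qquad B=\sum_{j\in C'}J_{oj}Q_j\ge0 .$$
These are $\mathcal G$-measurable. We have $u=u_0+A\xi_x$ and $v=v_0+B\eta_y$, where $u_0$ and $v_0$ collect the contributions of the other clusters. Given $\mathcal G$, the four variables $\xi_x,\eta_y,u_0,v_0$ are independent and symmetric.

Average over the two signs $\xi_x,\eta_y$. The average of $\xi_x\eta_y\Phi(u,v)$ is one quarter of the alternating sum of $\Phi$ over the corners of the rectangle
$$\mathcal R=[u_0-A,u_0+A]\times[v_0-B,v_0+B].$$
By (8),
$$\mathbb E[p_xq_y\Phi(u,v)]=\frac14\,\mathbb E\Big[P_xQ_y\iint_{\mathcal R}k(\alpha+\beta,\alpha-\beta)\,d\alpha\,d\beta\Big]. \tag{9}$$

All these expectations converge absolutely. Indeed, $f$, $g$ and their first two derivatives are $O(e^{a^2})$ at $a$. On $\mathcal R$ we have $|\alpha|+|\beta|\le\sum_jJ_{oj}(|\sigma_j|+|\sigma_j'|)$. Finally, the exponential of any quadratic form in $(\sigma,\sigma')$ is integrable, by the definition of $\mathcal M$.

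**Step 4: case (i).** Given $\mathcal G$, the pairs $(u_0,v_0)$ and $(u_0,-v_0)$ have the same law. So the conditional law of $\mathcal R$ is invariant under the reflection $\beta\mapsto-\beta$, and this reflection exchanges the two arguments of $k$. Hence (9) equals
$$\frac18\,\mathbb E\Big[P_xQ_y\iint_{\mathcal R}\big(k(\alpha+\beta,\alpha-\beta)+k(\alpha-\beta,\alpha+\beta)\big)\,d\alpha\,d\beta\Big].$$
This is nonnegative by Lemma 6.

**Step 5: case (ii).** Now $P_j,Q_j\in\{0,1\}$ whenever $J_{oj}\neq0$, so $A$ and $B$ are integer multiples of $K$. Therefore $\mathcal R$ either has zero area or is tiled by squares of side $2K$.

Take one such square, with centre $(\alpha_0,\beta_0)$, and put $a=\alpha_0+\beta_0$ and $b=\alpha_0-\beta_0$. By (8), the integral over this square is
$$\big[f(a+2K)+f(a-2K)\big]g(b)-f(a)\big[g(b+2K)+g(b-2K)\big].$$
Since $g(b)=\cosh(\tau b)$ and $\cosh(2K\tau)=f(2K)$, this equals
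$$2g(b)\Big[\int\cosh(as)\cosh(2Ks)\,d\mu-\int\cosh(as)\,d\mu\int\cosh(2Ks)\,d\mu\Big].$$
This is nonnegative by Chebyshev's inequality, so (9) is nonnegative. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** First let $h=0$. Add two new sites $x^*,y^*$, with a priori measure $b_1$ in both systems. Couple $x^*$ only to $x$ and $y^*$ only to $y$, each with strength $\varepsilon>0$.

Replace $\nu_i$ by $\mu_i$ at one site $i\in\Lambda$ at a time. By Proposition 7(i), no replacement decreases the expectation of $\sigma_{x^*}\sigma_{y^*}$. Summing over the two new spins, we obtain
$$\frac{\langle\sinh(\varepsilon\sigma_x)\sinh(\varepsilon\sigma_y)\rangle_{\boldsymbol\nu}}{\langle\cosh(\varepsilon\sigma_x)\cosh(\varepsilon\sigma_y)\rangle_{\boldsymbol\nu}}\le\frac{\langle\sinh(\varepsilon\sigma_x)\sinh(\varepsilon\sigma_y)\rangle_{\boldsymbol\mu}}{\langle\cosh(\varepsilon\sigma_x)\cosh(\varepsilon\sigma_y)\rangle_{\boldsymbol\mu}}.$$
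Divide by $\varepsilon^2$ and let $\varepsilon\downarrow0$. Dominated convergence gives the two-point inequality in (3), including the case $x=y$.

For general $h\ge0$, add a ghost site $\mathfrak g$ with measure $b_1$ and couplings $J_{i\mathfrak g}=h_i$. In the resulting zero-field system, $(\sigma_{\mathfrak g}\sigma_i)_{i\in\Lambda}$ has the law of the original system with fields. The zero-field result for the pairs $(x,\mathfrak g)$ and $(x,y)$ gives both inequalities in (3).

For the converse, take $\Lambda=\{x\}$. Then $\langle\sigma_x^2\rangle_\mu=R_\mu(h_x)$. Finally, (3) gives $0\le G_{\nu,T}\le G_{\mu,T}$, and hence $T_c(\nu)\le T_c(\mu)$. ∎

*Remark.* When $m_2(\nu)=m_2(\mu)$, the condition $\nu\preceq\mu$ is necessary even if (3) is required only for $x\ne y$. Indeed, two sites with $J_{12}=\varepsilon$, $h_1=h$ and $h_2=0$ have $\langle\sigma_1\sigma_2\rangle_\mu=\varepsilon\, m_2(\mu)R_\mu(h)+O(\varepsilon^2)$.

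**Proof of Theorem 2.** (a) We have $R_{b_t}\equiv t^2$. By Lemma 5, the minimum of $R_\mu$ is $R_\mu(0)=m_2$. This proves the equivalence. Theorem 1 and scaling then give
$$T_c(\mu)\ge T_c(b_{\sqrt{m_2}})=m_2\,T_c(b_1).$$

(b) Since $d\ge2$, we have $0<T_c(b_1)<\infty$, and so $T_c(\mu)>0$ by (a). If $T_c(\mu)=\infty$ there is nothing to prove. Otherwise fix $T>T_c(\mu)$, and define positive numbers $K,\tau,T'$ by
$$K=\frac{\sqrt{m_2}}T,\qquad\cosh(2K\tau)=\phi_\mu(2K),\qquad T'=\frac1{K\tau}.$$

Call a site even or odd according to the parity of its coordinate sum. Let $x$ be even, and work in a finite volume containing $0$ and $x$.

First replace $\mu$ by $b_{\sqrt{m_2}}$ at all even sites. By Theorem 1 and part (a), this does not increase $\langle\sigma_0\sigma_x\rangle$. Rescale the even spins to $\pm1$. This extracts a factor $m_2$ from the correlation and makes every nonzero coupling equal to $K$.

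All neighbours of an odd site are even. By Proposition 7(ii), we may now replace $\mu$ by $b_\tau$ at the odd sites, one at a time, without increasing the correlation. After rescaling the odd spins, we have the Ising model with coupling $K\tau=1/T'$. Thus
$$G_{\mu,T}(x)\ge m_2\,G_{b_1,T'}(x)\qquad\text{for all even }x .$$

It follows that $G_{b_1,T'}\to0$ along even sites. If $x$ is odd and $x'$ is a neighbour of $x$, Griffiths' inequalities give $G_{b_1,T'}(x')\ge\tanh(1/T')\,G_{b_1,T'}(x)$. So $G_{b_1,T'}\to0$ along all sites, and $T'\ge T_c(b_1)$. Therefore
$$\phi_\mu\Big(\frac{2\sqrt{m_2}}T\Big)=\cosh\frac2{T'}\le\cosh\frac2{T_c(b_1)}.$$
Letting $T\downarrow T_c(\mu)$ proves (5).

For $h>0$ the function $r\mapsto\cosh(h\sqrt r)$ is strictly convex on $[0,\infty)$. If $\mu\ne b_{\sqrt{m_2}}$, Jensen's inequality gives $\phi_\mu(h)>\cosh(h\sqrt{m_2})$. Then (5) implies $m_2/T_c(\mu)<1/T_c(b_1)$. ∎

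## 5. Proof of Theorem 3

We use the following elementary principle.

> **(C)** Let $y_1,y_2$ be $C^1$ on $(0,\infty)$, with $y_1<y_2$ on some interval $(0,\delta)$. Suppose that $y_1'(h)<y_2'(h)$ whenever $y_1(h)=y_2(h)$. Then $y_1<y_2$ on $(0,\infty)$.

It holds because at a first zero of $y_2-y_1$ the derivative of $y_2-y_1$ would be at most $0$.

### Spin $S$ with fixed variance

Let $n=2S+1$ and $\kappa=(n^2-1)^{-1/2}$. The atoms of $\hat\rho_S$ are $2\kappa j$ for $j=-S,\dots,S$, so
$$\phi(h):=\phi_{\hat\rho_S}(h)=\frac{\sinh(n\kappa h)}{n\sinh(\kappa h)}.$$
Differentiate $\phi(h)\sinh(\kappa h)$ twice and use $(n^2-1)\kappa^2=1$. For $h>0$ this gives
$$\phi''+c\,\phi'=\phi,\qquad c(h)=2\kappa\coth(\kappa h).$$
Put $M=\phi'/\phi$ and $R=R_{\hat\rho_S}$. Then
$$R=1-cM,\qquad M'=R-M^2,\qquad c'=2\kappa^2-c^2/2 .$$
Differentiating the first identity and eliminating $M$ gives
$$R'=-\frac c2\,(3R-1)+\frac{(1-R)^2}{c}-\kappa\tanh(\kappa h)\,(1-R). \tag{10}$$

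For $h>0$ we have $\frac13\le R<1$, by Lemma 5 and because $cM>0$. For fixed $h>0$, both $c$ and $\kappa\tanh(\kappa h)$ are strictly increasing in $\kappa$. So for fixed $h>0$ and fixed $R\in[\frac13,1)$, the right side of (10) is strictly decreasing in $\kappa$.

Near $0$ write $R=\frac13+\gamma h^2+O(h^4)$. The terms of order $h$ in (10) give $2\gamma=-3\gamma+\frac29-\frac23\kappa^2$, that is,
$$\gamma=\tfrac2{45}(1-3\kappa^2).$$
This is also strictly decreasing in $\kappa$. Since $\kappa$ decreases as $S$ increases, (C) yields $\hat\rho_S\preceq\hat\rho_{S'}$ for $S<S'$.

### Spin $S$ with fixed maximum

Let $N=2S$, $\theta=1/N$, $\phi=\phi_{\rho_S}$ and $h>0$. The atoms of $\rho_S$ are $s=(2j-N)/N$ for $j=0,\dots,N$. Each has weight
$$\frac1{N+1}=\binom Nj\int_0^1r^j(1-r)^{N-j}\,dr,$$
and $1-s^2=4j(N-j)/N^2$. With $H(r)=re^{\theta h}+(1-r)e^{-\theta h}$, the binomial theorem gives
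$$\phi(h)=\int_0^1H^N\,dr,\qquad\phi(h)-\phi''(h)=4(1-\theta)\int_0^1r(1-r)H^{N-2}\,dr .$$

Substitute $H=e^{\theta hz}$ with $z\in[-1,1]$. Then $dr$ is a constant multiple of $H\,dz$, and
$$r(1-r)=H\,\ell_+\ell_-,\qquad \ell_\pm=\frac{\sinh\big(\theta h(1\pm z)/2\big)}{\sinh(\theta h)} .$$
Therefore
$$1-R_{\rho_S}(h)=4(1-\theta)\,\frac{\int_{-1}^1e^{hz}\,\ell_+\ell_-\,dz}{\int_{-1}^1\cosh\big((1+\theta)hz\big)\,dz}. \tag{11}$$

For $0\le a\le1$ the ratio $\sinh(at)/\sinh t$ is nonincreasing in $t>0$, because $t\coth t$ is increasing. So $\ell_+$, $\ell_-$ and $1-\theta$ are nonnegative and nonincreasing in $\theta\in(0,1]$. The denominator in (11) is increasing in $\theta$. Hence $R_{\rho_S}(h)$ is nondecreasing in $\theta=1/(2S)$, which says that $\rho_{S'}\preceq\rho_S$ for $S<S'$.

As $S\to\infty$, both $\rho_S$ and $\hat\rho_S$ converge weakly on $[-1,1]$ to $\rho_\infty$. Their functions $R$ therefore converge pointwise to $R_{\rho_\infty}$. This completes the chain of relations in (a). The statements about $T_c$ follow from Theorem 1 and the identity $T_c(\hat\rho_S)=\frac S{S+1}T_c(\rho_S)$.

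### One coordinate of a $D$-vector

We have $m_2(\omega_D)=1$ and $\omega_1=b_1$, so the case $D=1$ follows from Theorem 2(a).

For $D\ge2$, the density of $\omega_D$ is proportional to $(D-s^2)^{(D-3)/2}$ on $|s|<\sqrt D$. Integration by parts gives $h(D\phi-\phi'')=(D-1)\phi'$ for $\phi=\phi_{\omega_D}$. With $M=\phi'/\phi$ and $R=R_{\omega_D}$, this reads $R=D-(D-1)M/h$. Using $M'=R-M^2$, we obtain
$$\frac{R'}D=-\frac{R-1}h+h\Big(1-\frac1D\Big)\Big(1-\frac{R-1}{D-1}\Big)^2. \tag{12}$$
Here $1\le R<D$. Expanding (12) at $0$ gives $R=1+\frac{D-1}{D+2}h^2+O(h^4)$, and the coefficient of $h^2$ is strictly increasing in $D$.

Suppose that $D<D'$ and $R_{\omega_D}(h)=R_{\omega_{D'}}(h)$ for some $h>0$. By (12) and Lemma 5,
$$\frac{R'_{\omega_{D'}}(h)}{D'}>\frac{R'_{\omega_D}(h)}{D}\ge0 .$$
Hence $R'_{\omega_{D'}}(h)>R'_{\omega_D}(h)$, and (C) proves (b). ∎

## 6. Relation to Wells domination

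Wells domination implies $\preceq$. Indeed, expanding $\iint(s^2-t^2)e^{h(s+t)}\,d\mu(s)\,d\nu(t)$ gives
$$\phi_\mu(h)\phi_\nu(h)\big(R_\mu(h)-R_\nu(h)\big)=\sum_{n\ge0}\frac{h^n}{n!}\,I_{n+1,1}(\mu,\nu).$$
The converse fails for $\nu=b_{\sqrt{2/3}}$ and $\mu=\rho_1$. The relation $\preceq$ is clearly transitive. We now show that $\triangleleft$ is not.

**Proof of Proposition 4.** Let
$$\nu=\tfrac12b_{\sqrt{1/2}}+\tfrac12b_{\sqrt{3/2}},\qquad\mu_*=\tfrac13\delta_0+\tfrac23b_{\sqrt{7/4}},\qquad\mu_L=(1-L^{-7})\mu_*+L^{-7}b_L .$$
We claim that, for large $L$, we have $b_1\triangleleft\nu$ and $\nu\triangleleft\mu_L$, but not $b_1\triangleleft\mu_L$.

Under $\nu$ the variable $s^2-1$ is symmetric, so $b_1\triangleleft\nu$ by (1).

As $L\to\infty$, the moments of $\mu_L$ of order at most 6 converge to those of $\mu_*$. Also
$$\int(s^2-1)^3\,d\mu_*=-\tfrac5{96}<0 .$$
So $b_1\triangleleft\mu_L$ fails for large $L$.

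It remains to show that $\nu\triangleleft\mu_L$. For even measures, $I_{n,m}$ is symmetric in $n$ and $m$, vanishes when $n+m$ is odd, and is nonnegative when both indices are even. So let $n\ge m$ both be odd.

The second, fourth and sixth moments are $\frac76,\frac{49}{24},\frac{343}{96}$ for $\mu_*$, and $1,\frac54,\frac74$ for $\nu$. This gives the following values.

| $(n,m)$ | part of the integrand even in $t$ | $I_{n,m}(\mu_*,\nu)$ |
|---|---|---|
| $(1,1)$ | $s^2-t^2$ | $1/6$ |
| $(3,1)$ | $s^4-t^4$ | $19/24$ |
| $(5,1)$ | $s^6+5s^4t^2-5s^2t^4-t^6$ | $455/96$ |
| $(3,3)$ | $(s^2-t^2)^3$ | $7/96$ |

All four are positive, so $I_{n,m}(\mu_L,\nu)>0$ for $n+m\le6$ when $L$ is large.

Both $\mu_*$ and $\nu$ are supported in $[-\frac32,\frac32]$. Hence, for $L>2$,
$$I_{n,m}(\mu_L,\nu)\ge L^{-7}(L-2)^{n+m}-3^{n+m}.$$
This is positive for all $n+m\ge8$ as soon as $(L-2)^8>3^8L^7$. ∎

Ising domination is transitive, so in this example $\mu_L$ Ising dominates $b_1$ although $T_-(\mu_L)<1$. Thus $T_-$ is in general not the threshold for Ising domination either.

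**Theorem 1 does not extend to fourth moments.** Let
$$\mu=(1-L^{-5})\,b_{\sqrt{3/4}}+L^{-5}b_L,\qquad L>1 .$$
Then $R_\mu\ge\frac34$ everywhere. Since $R_{\rho_1}(0)=\frac23$, there is $h_0>0$ such that $R_{\rho_1}\le\frac34$ on $[0,h_0]$. As $L\to\infty$ we have $R_\mu(h_0)\to\infty$. So for large $L$, Lemma 5 gives $R_\mu\ge1\ge R_{\rho_1}$ on $[h_0,\infty)$. Thus $\rho_1\preceq\mu$ for large $L$, while
$$\int s^4\,d\mu\longrightarrow\tfrac9{16}<\tfrac23=\int s^4\,d\rho_1 .$$
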